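# The lowest excitations of fractional quantum Hall states near an even denominator filling fraction, and their dependence on the shape of the Fermi surface

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the quantized Hall states at $\nu=p/(\tilde\phi p+1)$ for large $p$, allowing the composite fermions an arbitrary convex Fermi surface. For a circular surface and Coulomb interaction, Stern and Halperin found that the gap for charged excitations vanishes as $1/(p\ln p)$. We extend their formula to any shape, and then determine the collective modes below this gap within Landau–Silin theory. For a generic Fermi surface, which has no inversion center, the lowest excitation energy vanishes as $1/p^2$. Its coefficient is *exactly* calculable from the shape of the surface, and contains neither the effective mass nor the Landau function. The relative error is of order $(\ln p)/p$, rather than $1/\ln p$. With inversion symmetry the lowest energy vanishes as $p^{-3/2}$, with no logarithm. For short range interactions and a generic surface it vanishes as $1/p^3$, with a coefficient fixed by the shape and the compressibility.

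## I. Introduction

In the Chern–Simons theory of Halperin, Lee and Read [1], electrons near the filling fraction $1/\tilde\phi$, with $\tilde\phi$ even, become composite fermions [2] in a weak field $\Delta B$. The state at $\nu=p/(\tilde\phi p+1)$ has $p$ filled Landau levels of these fermions. Gauge fluctuations make their effective mass diverge at the Fermi level. Stern and Halperin (SH) [3] used this divergence to obtain the energy of a widely separated quasi-particle and quasi-hole,

$$
E_g\simeq\frac{\mathcal E}{p\ln p},\qquad \mathcal E\equiv v_Ck_F,\qquad v_C\equiv\frac{\pi e^2}{\epsilon\tilde\phi^2}. \tag{1}
$$

Here $\epsilon$ is the dielectric constant, $k_F=(4\pi n)^{1/2}$, $n$ is the density, and $\hbar=e/c=1$. SH argued that the coefficient is exact, and Kim *et al.* [4] found consistent behavior. The limit is approached slowly: fits to exact diagonalization replace $\ln p$ by $\ln(2p+1)+4.11$ [5].

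The energy $E_g$ is not the lowest one in the spectrum. Simon and Halperin [6] found deep magnetoroton minima in the neutral mode. Golkar, Nguyen, Roberts and Son [7] showed that for a circular Fermi surface the minima lie at the zeros of a Bessel function, whatever the Landau parameters, and that their energy vanishes at leading order in $1/p$. The next order was studied by Wang *et al.* [8] and by Nguyen *et al.* [9]. These works fix the *positions* of the minima. The *energies* depend on Fermi liquid parameters which the theory does not supply.

All of these results assume a circular Fermi surface. Composite Fermi liquids also form in Chern bands [10], where the surface need not even have an inversion center. The compressible state without inversion symmetry has recently been considered by Nosov and Shi [11]. Our concern is with the gapped states that converge to it.

In this paper we calculate both $E_g$ and the lowest excitation energy $E_{\min}$ for a general convex Fermi surface. If its perimeter is $Pk_F$, we find

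$$
E_g\simeq\frac{2\pi}{P}\,\frac{\mathcal E}{p\ln p}, \tag{2}
$$

of which Eq. (1) is the circular case. Our main result concerns $E_{\min}$. For an open and dense set of shapes,

$$
E_{\min}=\frac{\kappa_1}{4}\,\frac{\mathcal E}{p^2}\left[1+O\!\left(\frac{\ln p}{p}\right)\right],
\qquad
\kappa_\eta\equiv\min_{F(\mathbf Q)=0}\frac{Q^\eta}{|A(\mathbf Q)|}. \tag{3}
$$

The functions $F$ and $A$, defined in Eq. (5), are purely geometric. The first is essentially the Fourier transform of the Fermi sea, and the second is the area of a plane curve constructed from it. For a weak trigonal warping, $k_F(\theta)\propto1+w\cos3\theta$, we obtain $\kappa_1\simeq z_1^2/(8\pi w)$, where $z_1\approx3.832$ is the first positive zero of $J_1$.

Inversion symmetry makes $A$ vanish, and then $E_{\min}\propto p^{-3/2}$. For a circle with a finite mass this power follows from the equations of Refs. [8,9], and we do not claim it as new. We obtain its coefficient for any symmetric shape in the presence of the diverging mass. We also show that the higher minima of the circular problem have universal energies. Finally we treat short range interactions, a case left open by SH.

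Our statements have different standing. We assume, as do Refs. [3,6–9], that long wavelength modes obey the linearized Landau–Silin equation. Given that equation and the bounds (12), Secs. IV and V are exact deductions. Equations (2) and (12) rest on a leading logarithm calculation of the same kind as that of SH. Terms beyond the linear theory are estimated by power counting, and are not rigorously bounded.

Section II sets up the Fermi liquid description. Section III treats the gauge fluctuations and the charge gap. In Sec. IV we derive the dispersion of the modes below that gap, and in Sec. V we find its minimum. Section VI discusses short range interactions and corrections. Two appendices contain the geometric details.

## II. Fermi liquid description for a Fermi surface of general shape

We assume a single smooth Fermi surface of positive curvature. The cyclotron orbit is this surface rotated by a right angle and scaled by $1/|\Delta B|$. We measure it in units of

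$$
R=k_F/|\Delta B|=2p/k_F. \tag{4}
$$

It is then a curve $\gamma$ of area $\pi$ and perimeter $P$, with arc length $s$. We take the motion to be counterclockwise; the other sense gives the same $\kappa_\eta$.

For a wave-vector $\mathbf q=\mathbf Q/R$, let $x$ and $y$ be the coordinates along and across $\mathbf Q$, and let $t=dy/ds$. We define

$$
G(s)=\int_0^s e^{iQx}\,dy,\qquad F(\mathbf Q)=G(P),\qquad A(\mathbf Q)=\tfrac12\,{\rm Im}\oint G^*\,dG . \tag{5}
$$

By Green's theorem, $F$ is $iQ$ times the Fourier transform of the interior of $\gamma$. At a zero of $F$ (always meaning $\mathbf Q\neq0$), a periodic magnetic field puts no net flux through any cyclotron orbit. The curve $G(s)$ then closes in the complex plane, and $A$ is its signed area. We use $A$ only at these zeros, where $A(-\mathbf Q)=-A(\mathbf Q)$. A zero is called *simple* if the gradients of ${\rm Re}\,F$ and ${\rm Im}\,F$ are independent there.

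Let $u_0(s)$ be the normal displacement of the Fermi surface in kinetic momentum, and let $a$ be the transverse Chern–Simons field. We write $(f_1,f_2)=\oint f_1^*f_2\,ds$. The density is $\delta n=k_F(1,u_0)/4\pi^2$. Flux attachment, $\nabla\times\mathbf a=\pm2\pi\tilde\phi\,\delta n$, therefore reads

$$
(1,u_0)=i\sigma Qa,\qquad \sigma=\pm\pi/(\tilde\phi p).
$$

Let $h(s)$, with $(1,h)=1$, be the displacement that minimizes the energy of the compressible liquid at a given $\delta n$. We split $u_0=u+i\sigma Qa\,h$, with $(1,u)=0$. Since $h$ is a minimizer, the energy has no cross term. It equals $k_F/8\pi^2$ times the sum over $\mathbf q$ of

$$
W=(u,\hat v\,u)+g\,|a|^2,\qquad g=\frac{q^2\tilde V(q)}{\tilde\phi^2k_F}. \tag{6}
$$

The real symmetric operator $\hat v$ is the sum of the Fermi velocity and the Landau function. For a circle its eigenvalues are $v_l=k_F(1/m^*+f_l/2\pi)$. The function $\tilde V(q)$ is the inverse static compressibility at fixed external field, including the Hartree term. For Coulomb interaction $\tilde V=2\pi e^2/\epsilon q+O(1)$, so that

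$$
g=g_pQ\,[1+O(Q/p)],\qquad g_p=v_C/p. \tag{7}
$$

We restrict $q$ to a small fixed fraction of $k_F$, so that $g\ge g_pQ/2$. Beyond this range the neutral excitation is a widely separated pair, with energy near $E_g$.

The displacement in *canonical* momentum is

$$
U=u_0+at=u+a\tau,\qquad \tau=t+i\sigma Qh .
$$

It determines both $u$ and $a$, so we may write $W=(U,\hat MU)$. The function $\hat MU$ is the change in the quasi-particle energy, including the electrostatic and Chern–Simons scalar potentials. The Landau–Silin equation equates $\partial_tu_0$, plus the derivative of this energy along the orbit, to the force $-t\,\partial_ta$. At frequency $\omega$ it becomes

$$
\omega R\,U=\mathcal L\,\hat MU,\qquad \mathcal L=Q\frac{dx}{ds}-i\frac{d}{ds}. \tag{8}
$$

All the interactions are contained in $\hat M$. The operator $\mathcal L$ depends only on the orbit.

## III. Gauge fluctuations, the stiffness of the Fermi surface and the charge gap

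We eliminate the transverse gauge modes in shells of decreasing $q$, as in Refs. [3,12]. Their static propagator is $D(q)=2\pi^2/(v_Cq)$. A mode with $q\ll k_F$ connects neighboring points of the Fermi surface, and is polarized along their velocity. By the Ward identity used by SH, its vertex is the velocity $v(q)$, renormalized by all shorter wavelengths.

The shell thus adds an exchange interaction $v^2D$. The second variation of the exchange energy is

$$
-\frac14\int\frac{dk\,dk'}{(2\pi)^4}\,v^2D(|k-k'|)\,|u(k)-u(k')|^2,
$$

where $k$ and $k'$ run along the surface. Take $u\propto e^{2\pi ils/P}$ and put $r_l=2\pi|l|/(Pk_F)$. The shell changes the stiffness of this harmonic by

$$
\delta v_l=-\frac{v(q)^2}{v_C}\,(1-\cos qr_l)\,\frac{|dq|}{q}. \tag{9}
$$

The first term renormalizes the velocity. The cosine is the singular part of the Landau function, whose cancellation of the mass for smooth deformations was noted in Refs. [3,13].

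The first term alone integrates to

$$
v(q)\simeq\frac{v_C}{\ln(k_F/q)}. \tag{10}
$$

The initial velocity has dropped out, so $v(q)$ is the same at every point of the surface. The flow stops when Landau damping at frequency $E_g$ overtakes the Coulomb term in $D^{-1}$. Up to logarithms this happens at $q_0\sim k_Fp^{-1/2}$, and the final velocity is $v^*\simeq2v_C/\ln p$. The level spacing is $2\pi$ divided by the period $PR/v^*$ of the orbit, which gives Eq. (2). Since $P\ge2\pi$, the circle has the largest charge gap.

In the full Eq. (9), shells with $qr_l\ll1$ do not contribute. For shells with $qr_l\gg1$ the cosine averages out. The intermediate shells contribute $O(v^2/v_C)$. Hence, for $|l|\gg1$,

$$
v_l\simeq\frac{v_C}{\ln\min(|l|,\sqrt p)}. \tag{11}
$$

The low harmonics have finite, non-universal stiffnesses, which are positive for a stable liquid.

Apart from Eq. (22), we shall need only the following consequences:

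$$
\lambda\|u\|^2\le(u,\hat vu)\le C\|u\|^2,\qquad
(f,\hat v^{-1}f)\le C\sum_l\ln(2+|l|)\,|f_l|^2, \tag{12}
$$

where $\lambda\simeq v^*$ and $f_l$ are the Fourier coefficients of $f$. Here and below, $C$ denotes constants independent of $p$ and $\mathbf Q$. We also define $E_0=2\pi\lambda/(PR)$, so that $E_0\simeq E_g$.

## IV. Collective modes below the charge gap

### A. Variational principle

Let $\psi=e^{-iQx}$. Since $\mathcal L(\psi f)=-i\psi\,df/ds$, the eigenvalues of $\mathcal L$ are $2\pi j/P$ with integer $j$, for *every* $\mathbf Q$. Its null vector is $\psi$. We define $\mathcal L^{-1}$ as zero on $\psi$ and as the inverse on the orthogonal complement, so that $\|\mathcal L^{-1}\|=P/2\pi$.

By Eq. (8), a mode with $\omega\ne0$ satisfies $(\psi,U)=0$. This expresses the fact that the Landau levels remain filled at each guiding center. Applying $\mathcal L^{-1}$ to Eq. (8) gives a Hermitian eigenvalue problem with the positive weight $W$. The lowest positive frequency is therefore

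$$
\frac1{\omega(\mathbf q)R}=\max_{(\psi,U)=0}\frac NW,\qquad N=(U,\mathcal L^{-1}U). \tag{13}
$$

Negative frequencies describe the modes at $-\mathbf q$.

We introduce

$$
\varphi=\mathcal L^{-1}\tau,\qquad \Gamma=\tfrac12(\tau,\varphi),\qquad \tilde F=(\psi,\tau).
$$

The numerator and the constraint become

$$
N=2\Gamma|a|^2+2\,{\rm Re}\,[a^*(\varphi,u)]+(u,\mathcal L^{-1}u),\qquad (\psi,u)=-a\tilde F. \tag{14}
$$

On bounded sets of $\mathbf Q$, the functions $\tilde F$ and $\Gamma$ differ by $O(1/p)$ from $F$ and from $\Gamma_0\equiv\frac12(t,\mathcal L^{-1}t)$, and so do their gradients. At a zero of $F$ we have $\mathcal L^{-1}t=i\psi\,(G-{\rm const})$, and hence

$$
\Gamma_0=\tfrac i2\oint G\,dG^*=A. \tag{15}
$$

### B. The dispersion relation

Let $u_\psi$ minimize $(u,\hat vu)$ subject to $(1,u)=0$ and $(\psi,u)=1$, and call the minimum $K$. Every allowed $u$ has the form $u_\perp-a\tilde Fu_\psi$, where $u_\perp$ is orthogonal to $1$ and $\psi$. By minimality, $(u_\perp,\hat vu_\psi)=0$. We define

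$$
S=g+K|\tilde F|^2,\qquad \mathcal A=\Gamma-{\rm Re}\,[\tilde F(\varphi,u_\psi)],
$$

$$
I=\max_{u_\perp}\frac{|(\varphi,u_\perp)|^2}{(u_\perp,\hat vu_\perp)}
=\min_{\alpha,\beta}\big(\varphi-\alpha-\beta\psi,\ \hat v^{-1}(\varphi-\alpha-\beta\psi)\big). \tag{16}
$$

Then $W=(u_\perp,\hat vu_\perp)+S|a|^2$. The first two terms of $N$ are $2\mathcal A|a|^2+2\,{\rm Re}\,[a^*(\varphi,u_\perp)]$. Their largest ratio to $W$ is the top eigenvalue of

$$
\begin{pmatrix}2\mathcal A/S&\sqrt{I/S}\\ \sqrt{I/S}&0\end{pmatrix}.
$$

The last term of $N$ is at most $PW/(2\pi\lambda)$ in absolute value. Consequently,

$$
\left|\frac1{\omega(\mathbf q)}-R\,\frac{\mathcal A+\sqrt{\mathcal A^2+SI}}{S}\right|\le\frac1{E_0}. \tag{17}
$$

On the subspace $a=0$, which has codimension one, only the last term of $N$ survives. The min–max principle then shows that at each $\mathbf q$ at most one mode lies below $E_0$. Thus *Eq. (17) describes every collective mode below the charge gap, with a relative error of at most $\omega/E_0$.*

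No soft mode occurs at small $Q$. There $|\tilde F|\simeq\pi Q$, while $|(\psi,u)|=|(\psi-1,u)|\le CQ\|u\|$. The constraint gives $|a|\le C\|u\|$, and so

$$
N/W\le C/\lambda\qquad{\rm for}\ Q<Q_1, \tag{18}
$$

where $Q_1$ is independent of $p$.

## V. The lowest excitation energy

### A. Fermi surfaces without an inversion center

We call a surface *generic* if $A\neq0$ at some zero of $F$, and if the zeros at which $\kappa_1$ is attained are simple. The minimum in Eq. (3) is attained, because $A$ is bounded and the zeros stay away from the origin. Appendix A shows that generic surfaces form an open and dense set. We now derive Eq. (3) for them, by matching two bounds.

*Upper bound.* Take a minimizing zero with $A>0$. Since it is simple, $\tilde F$ has a zero within a distance $O(1/p)$. At that point $u=0$, $a=1$ is an allowed trial function in Eq. (13). It gives

$$
\frac1{E_{\min}R}\ge\frac{2\Gamma}{g}=\frac{2}{g_p\kappa_1}\,[1+O(1/p)]. \tag{19}
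$$

*Lower bound.* We first show that for all $Q\ge Q_1$,

$$
\Gamma\le\frac{g}{g_p\kappa_1}\Big(1+\frac Cp\Big)+C|\tilde F| .
$$

Beyond some fixed $Q_2$ this is true because $\Gamma$ is bounded, while $g/g_p\ge Q/2$. In the annulus $Q_1\le Q\le Q_2$ it suffices to show that $\Gamma_0-Q/\kappa_1\le C|F|$. There are three cases:

- Near a minimizing zero $\mathbf Q_*$ with $A>0$, the left side is at most $C|\mathbf Q-\mathbf Q_*|$. This is at most $C|F|$, since the zero is simple.
- Near any other zero the left side is negative, by Eq. (15) and the definition of $\kappa_1$.
- Elsewhere $|F|$ is bounded from below.

Compactness of the annulus gives a uniform constant.

The constraint in Eq. (14) implies $|a\tilde F|\le P^{1/2}\|u\|$. Therefore

$$
N\le\frac{2}{g_p\kappa_1}\Big(1+\frac Cp\Big)g|a|^2+C|a|\,\|u\|+C\|u\|^2 .
$$

Set $X=2(1+C/p)/(g_p\kappa_1)+B/\lambda$, with a constant $B\ge C$. Using $W\ge\lambda\|u\|^2+g|a|^2$, we find

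$$
XW-N\ge\frac{Bg}{\lambda}|a|^2+\frac{2\lambda}{g_p\kappa_1}\|u\|^2-C|a|\,\|u\| .
$$

The right side is non-negative if $8Bg/(g_p\kappa_1)\ge C^2$. Since $g/g_p\ge Q_1/2$, a fixed $B$ suffices. Together with Eqs. (18) and (19) this yields

$$
E_{\min}=\frac{g_p\kappa_1}{2R}\left[1+O\!\Big(\frac1p\Big)+O\!\Big(\frac{g_p}{\lambda}\Big)\right]. \tag{20}
$$

With $g_p=v_C/p$, $R=2p/k_F$ and $\lambda\simeq2v_C/\ln p$, this is Eq. (3).

The operator $\hat v$ entered only through its lower bound $\lambda$. Thus *the leading term is independent of the effective mass and the Landau function, provided only that $\lambda p\to\infty$.* It does not depend on the accuracy of Eq. (11).

The reason is visible in the trial function. It is a density wave in which the Fermi surface stays in local equilibrium, so that it costs only electrostatic energy. Such a wave is compatible with filled Landau levels when it changes the flux through no orbit, that is, when $F=0$. The area $A$ is the coefficient of the term of first order in the time derivative in its Lagrangian. The frequency is the ratio of these two known quantities.

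### B. Fermi surfaces with an inversion center

Suppose now that the system is invariant under inversion, and place the origin at the center of $\gamma$. This case includes electrons with two-body interactions in a single Landau level.

The antiunitary map $f(s)\to f^*(s+P/2)$ commutes with $\hat v$ and reverses the signs of $\mathcal L$ and $\tau$. It leaves $\psi$, $\varphi$ and $u_\psi$ unchanged. It follows that $\Gamma=0$, that $\tilde F$ is imaginary, and that $(\varphi,u_\psi)$ is real. Hence $\mathcal A=0$, and Eq. (17) gives $\omega R\simeq(S/I)^{1/2}$.

The inertia $I$ does not contain the diverging mass. Indeed, $\|\varphi\|\le C$ and $\|d\varphi/ds\|\le C(1+Q)$. Inserting $\ln(2+|l|)\le\ln(2+Q)+|l|/(2+Q)$ in Eq. (12), we find $I\le C\ln(2+Q)$. The same estimate shows that $I$ is continuous in $\mathbf Q$, uniformly in $p$. At a zero of $F$ it is also bounded away from zero. Otherwise $\varphi$ would approach a combination of $1$ and $\psi$, and $dy/ds$ would be proportional to $dx/ds$.

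Zeros of $F$ exist (Appendix A), and at each of them $S=g+O(1/p^2)$. They give $S/I=O(1/p)$. Large $Q$ cannot do better, since there $S/I\ge g_pQ/(C\ln Q)$. Small $Q$ is excluded by Eq. (18). In the remaining annulus $K\ge\lambda/P$, so that $S/I=O(1/p)$ requires $F\to0$. We conclude that

$$
E_{\min}\simeq\frac{k_F}{2p^{3/2}}\,\min_{F(\mathbf Q)=0}\left[\frac{v_CQ}{I(\mathbf Q)}\right]^{1/2}. \tag{21}
$$

For a circle, the zeros are the rings $Q=z_j$, with $J_1(z_j)=0$, as in Ref. [7]. Appendix B gives $I$ in closed form, and the energy of the $j$th minimum is

$$
\omega_j^2\simeq\frac{\mathcal E^2}{16\pi p^3}\,\frac{z_j^3J_0^2(z_j)}{\sum_{l\ge2}(v_C/v_l)\,J_l^2(z_j)}
\ \xrightarrow{\ j\gg1\ }\ \frac{\mathcal E^2}{4p^3}\,\frac{j^2}{\ln j}. \tag{22}
$$

The stiffnesses $v_0$ and $v_1$, which involve the bare mass, are absent.

To take the limit of large $j$, note that the weights $J_l^2(z_j)$ sum to $1/2$ asymptotically, and are concentrated at $l$ of order $z_j\simeq\pi j$. By Eq. (11), the denominator tends to $\frac12\ln j$. In the numerator, $J_0^2(z_j)\simeq2/\pi z_j$. Thus, in the very model of SH, *the higher magnetoroton minima have universal energies.* They reach $E_g$ at $j\sim(p/\ln p)^{1/2}$.

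### C. Trigonal warping

For $k_F(\theta)\propto1+w\cos3\theta$ with small $w>0$, each ring of zeros is reduced to six simple zeros. Appendix B shows that $A\simeq\pm8\pi w/z_j$ at these points, and that the first ring gives the minimum. Therefore

$$
E_{\min}\simeq E_w\equiv\frac{z_1^2}{32\pi w}\,\frac{\mathcal E}{p^2}\approx0.146\,\frac{\mathcal E}{wp^2}.
$$

The crossover from Eq. (22) follows from Eq. (17). At a zero of $\tilde F$ we have $S=g$ and $\mathcal A=\Gamma$. Reversing $\mathbf q$ changes the sign of $\Gamma$ and leaves $I$ unchanged. To leading order in $w$ and $1/p$,

$$
\frac1{\omega(\pm\mathbf q)}\simeq\left(\frac1{\omega_1^2}+\frac1{4E_w^2}\right)^{1/2}\pm\frac1{2E_w}. \tag{23}
$$

The $1/p^2$ law therefore sets in for $p\gg w^{-2}$. The difference $1/\omega(\mathbf q)-1/\omega(-\mathbf q)\simeq1/E_w$ is free of Fermi liquid parameters even before that regime is reached.

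## VI. Short range interactions and corrections to the linear theory

For short range interactions the quasi-particles are not well defined, and the coefficient in $E_g\propto p^{-3/2}$ [1] is not known. The argument of Sec. V A needs neither of these.

We assume that Eq. (8) holds for smooth deformations, as suggested in Refs. [7,13]. We also assume that $\tilde V(0)=\partial\mu_e/\partial n$ is finite and positive, where $\mu_e$ is the electron chemical potential of the compressible state. Then $g\simeq g_pQ^2$, with $g_p=\tilde V(0)/(\tilde\phi^2k_FR^2)$. The derivation of Eq. (20) goes through with $Q$ replaced by $Q^2$ and $\kappa_1$ by $\kappa_2$. It requires $\lambda\gg p^{-2}$, whereas the scaling of $E_g$ corresponds to $\lambda\sim p^{-1/2}$. For a generic surface,

$$
E_{\min}\simeq\frac{\pi\kappa_2}{4\tilde\phi^2p^3}\;n\,\frac{\partial\mu_e}{\partial n}. \tag{24}
$$

Since $E_{\min}$ is so small, one must ask whether terms omitted from Eq. (8) can compete with it. We estimate three kinds.

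First, there are higher gradients and Berry phase terms. They change $\hat v$, $\tau$ and $\mathcal L$ by relative amounts of order $1/p$. This displaces a simple zero without removing it. By gauge invariance, they can contribute to the coefficient of $|a|^2$ only through $\tilde V$.

Second, the Landau quantization of the ground state contributes an energy of order $E_g|\Delta B|$ per unit area. This changes appreciably when the local field changes by a finite fraction, which requires $a\sim k_F$. It thus adds a term of order $E_g/(pk_F)$ to $g$. The relative correction is of order $1/(p\ln p)$ for Coulomb interaction, and $p^{-1/2}$ for short range interaction.

Third, the soft modes interact with each other. They occupy an area of order $R^{-2}$ in $\mathbf q$, and their zero point motion gives $\langle a^2\rangle\sim k_F^2/p^3$, up to a logarithm. The resulting change in $g$ is smaller still.

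Like SH, we have taken the Coulomb term in $\tilde V$ to be unrenormalized. Ye, Lee and Zou [14] have argued that virtual Cooper pairs give singular higher order corrections to the static gauge kernel. We do not address that question. Such corrections would enter Eq. (17) through $g$.

## VII. Summary

We have studied the spectrum of the quantized Hall states that converge to an even denominator filling fraction, for a Fermi surface of general convex shape.

In Sec. III we extended the charge gap of SH to such surfaces, and found that it depends only on the perimeter. In Sec. IV we obtained the dispersion of the collective modes below that gap, with an explicit error bound. In Sec. V we showed that the lowest excitation energy of a generic surface is given by Eq. (3), which contains no adjustable parameter. For symmetric surfaces it is given by Eq. (21). In Sec. VI we gave the corresponding generic result for short range interactions.

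Several questions remain open. For a symmetric surface the lowest minimum depends on the stiffness of the low harmonics, which must come from a microscopic calculation. The estimates of Sec. VI should be confirmed by a systematic expansion. Finally, we have ignored disorder, and our results are asymptotic. At the values of $p$ reached in present experiments, the asymmetry described by Eq. (23) should be easier to observe than the $1/p^2$ law.

## Appendix A: Zeros of $F$ and the genericity condition

### 1. Existence of zeros

The zeros of the Fourier transform of a convex domain have been studied before [15]. We give the short argument that we need.

Let $\vartheta$ be the direction of $\mathbf Q$. Let $x_\pm$ be the largest and smallest values of $x$ on $\gamma$, and let $\rho(\vartheta)$ and $\rho(\vartheta+\pi)$ be the radii of curvature at those points. Stationary phase gives, uniformly in $\vartheta$,

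$$
\Big(\frac Q{2\pi}\Big)^{1/2}e^{-i(Qx_+-\pi/4)}F=\sqrt{\rho(\vartheta)}-\sqrt{\rho(\vartheta+\pi)}\,e^{-i\zeta}+O(1/Q), \tag{A1}
$$

where $\zeta=Q(x_+-x_-)-\pi/2$.

If $\rho(\vartheta)=\rho(\vartheta+\pi)$ for all $\vartheta$, the curve has a center. With the origin there, $F/i$ is real, and by Eq. (A1) it changes sign along every ray.

Otherwise, choose $\vartheta_1$ with $\rho(\vartheta_1)>\rho(\vartheta_1+\pi)$. Consider the rectangle $\vartheta_1\le\vartheta\le\vartheta_1+\pi$, $(2j+1)\pi\le\zeta\le(2j+3)\pi$. The leading term in Eq. (A1) has a positive real part on three of its sides. On the side $\vartheta=\vartheta_1+\pi$ it circles the origin once. For large $j$ the rectangle therefore contains a zero.

### 2. Variation of the shape

Fix a zero $\mathbf Q$, and displace $\gamma$ outward by $\xi(s)$, keeping the parameter $s$ fixed. The area can be restored afterwards by a rescaling, which affects none of the properties at issue. By Green's theorem,

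$$
\delta F=iQ\oint e^{iQx}\xi\,ds. \tag{A2}
$$

Choose the constant in $G$ so that its mean vanishes, and put $H=Ge^{-iQx}$. We have

$$
\delta\Gamma_0={\rm Im}\oint G^*e^{iQx}\,(iQ\,\delta x\,dy+d\,\delta y).
$$

Integrate the second term by parts. The contribution $-\oint\delta y\,dy$ is real and drops out. Since $\delta x\,dy-\delta y\,dx=\xi\,ds$, we are left with

$$
\delta\Gamma_0=Q\oint({\rm Re}\,H)\,\xi\,ds. \tag{A3}
$$

### 3. Generic surfaces are open and dense

The functions $\cos Qx$, $\sin Qx$ and ${\rm Re}\,H$ are linearly independent on $\gamma$. If they were not, a shift of $G$ by a constant would make $H=i\beta(s)$ purely imaginary. The identity $dH=dy-iQH\,dx$ would then give $d\beta=0$ and $dy=-Q\beta\,dx$, which describes a straight line. By Eqs. (A2) and (A3) and the implicit function theorem, an arbitrarily small deformation keeps $F(\mathbf Q)=0$ and makes $A\neq0$.

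Next, the variations of $F$ and its gradient are fixed by the integrals of $\xi$ against $e^{iQx}$, $xe^{iQx}$ and $ye^{iQx}$. Their six real and imaginary parts are independent, because each interior value of $x$ occurs with two values of $y$. A further small deformation therefore makes this zero simple, while keeping $A\ne0$.

This zero persists for all nearby shapes, and bounds their $\kappa_\eta$ from above. Since $A$ is bounded, all competing zeros lie in a fixed annulus. By Eq. (A2) and compactness, there is a finite dimensional family of deformations that varies both components of $F$ at every point of the annulus. By Sard's theorem, almost every small member of this family has only simple zeros there. This proves density.

For openness, consider a sequence of shapes converging smoothly to a generic one. Its simple minimizing zeros persist along the sequence. Hence the minimizing zeros of the sequence accumulate only at minimizing zeros of the limit, and are eventually simple.

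## Appendix B: The circle and its trigonal deformation

On the unit circle $x=\cos\theta$, $y=\sin\theta$ and $F=2\pi iJ_1(Q)$. At $Q=z_j$, the Fourier coefficients of $H$ satisfy

$$
ilH_l=\tfrac12\delta_{|l|,1}+\tfrac Q2\,(H_{l-1}-H_{l+1}).
$$

For $|l|\ge2$ the decaying solutions are proportional to $(-i)^lJ_l(Q)$, so that $H_{\pm1}=0$. Adding a multiple of $\psi$, we set $H_0=0$. The equations for $l=\pm1$, together with $J_2(z_j)=-J_0(z_j)$, then give

$$
H=\frac{2i}{z_jJ_0(z_j)}\sum_{l\ge2}(-i)^lJ_l(z_j)\sin l\theta. \tag{B1}
$$

To leading order in $1/p$, $\varphi=iH$ up to a multiple of $\psi$. Since $H$ is odd in $\theta$, while $1$ and $\psi$ are even, Eq. (16) gives

$$
I=(H,\hat v^{-1}H)=\frac{4\pi}{z_j^2J_0^2(z_j)}\sum_{l\ge2}\frac{J_l^2(z_j)}{v_l}.
$$

Substitution in $\omega^2=g/(IR^2)$ yields Eq. (22).

Now take $\xi=w\cos3(\theta-\theta_0)$, where $\theta_0$ is measured from the direction of $\mathbf Q$. By Eq. (A2),

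$$
F=2\pi\,[\,iJ_1(Q)+wQJ_3(Q)\cos3\theta_0\,]+O(w^2).
$$

At $Q=z_j$ we have $J_3=-4J_0/z_j\neq0$. Each ring thus leaves six simple zeros, at $\cos3\theta_0=0$, where $\xi=\pm w\sin3\theta$. The third harmonic of Eq. (B1) is $(8/z_j^2)\sin3\theta$. Since $\Gamma_0$ vanishes identically for the circle, the displacement of the zero does not matter at this order, and Eq. (A3) gives

$$
A=\pm\frac{8\pi w}{z_j}+O(w^2). \tag{B2}
$$

It remains to exclude zeros at large $Q$, uniformly in $w$. Use $\theta$ as the parameter in $\Gamma_0$, which does not change its value at a zero, and let $f=e^{iQx}dy/d\theta$. Then

$$
|\partial_w\Gamma_0|\le\|\partial_wf\|\;\big\|(-i\partial_\theta)^{-1}f\big\| .
$$

The first factor is $O(Q)$. The second is $O(Q^{-1/2})$, by van der Corput's lemma for a curve of positive curvature [16]. Hence $Q/|A|\ge Q^{1/2}/(Cw)$, and only a fixed number of rings can compete. By Eq. (B2) the first ring gives the minimum, and

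$$
\kappa_\eta=\frac{z_1^{\eta+1}}{8\pi w}\,[1+O(w)].
$$

## References

[1] B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[3] A. Stern and B. I. Halperin, Phys. Rev. B **52**, 5890 (1995); cond-mat/9502032.

[4] Y. B. Kim, P. A. Lee, X.-G. Wen and P. C. E. Stamp, Phys. Rev. B **51**, 10779 (1995).

[5] R. H. Morf, N. d'Ambrumenil and S. Das Sarma, Phys. Rev. B **66**, 075408 (2002).

[6] S. H. Simon and B. I. Halperin, Phys. Rev. B **48**, 17368 (1993).

[7] S. Golkar, D. X. Nguyen, M. M. Roberts and D. T. Son, Phys. Rev. Lett. **117**, 216403 (2016).

[8] C. Wang, N. R. Cooper, B. I. Halperin and A. Stern, Phys. Rev. X **7**, 031029 (2017).

[9] D. X. Nguyen, S. Golkar, M. M. Roberts and D. T. Son, Phys. Rev. B **97**, 195314 (2018).

[10] H. Goldman, A. P. Reddy, N. Paul and L. Fu, Phys. Rev. Lett. **131**, 136501 (2023); J. Dong, J. Wang, P. J. Ledwith, A. Vishwanath and D. E. Parker, *ibid.* **131**, 136502 (2023).

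[11] P. A. Nosov and Z. D. Shi, *Lattice composite Fermi liquid with broken inversion symmetry*, arXiv:2607.28613.

[12] C. Nayak and F. Wilczek, Nucl. Phys. B **417**, 359 (1994).

[13] Y. B. Kim, P. A. Lee and X.-G. Wen, Phys. Rev. B **52**, 17275 (1995).

[14] W. Ye, S.-S. Lee and L. Zou, Phys. Rev. Lett. **128**, 106402 (2022).

[15] T. Kobayashi, J. Fac. Sci. Univ. Tokyo Sect. IA **36**, 389 (1989); R. Benguria, M. Levitin and L. Parnovski, J. Funct. Anal. **257**, 2088 (2009).

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
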